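# Unimodular point spectra of partially power-bounded operators: exact description and sharp dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisner and Grivaux proved that if an operator on a separable Banach space has uncountably many unimodular eigenvalues and bounded powers along a sequence $(n_k)$, then so does some operator on $\ell_2$. We determine, for every sequence, exactly which sets of unimodular eigenvalues occur on $\ell_2$. We also prove an upper bound for their Hausdorff dimension, and show that it is attained for large classes of sequences. For the factorials, the maximal dimension is $1/2$ on $\ell_2$, it is $1-1/\max(2,p)$ on $\ell_p$ for $1<p<\infty$, and it is $1$ on $\ell_1$. Unlike uncountability, positivity of a Hausdorff measure does not pass from Banach to Hilbert spaces.

## 1. Introduction

All Banach spaces are complex and all operators are bounded. Fix integers $1=n_0<n_1<\cdots$. Logarithms are in base 2, $\dim$ is Hausdorff dimension, and
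$$a_k=n_k/n_{k-1},\qquad L_k=\log n_k,\qquad e(t)=e^{2\pi it},\qquad \Lambda(T)=\sigma_p(T)\cap\mathbb T .$$
Call $T$ **$\mathbf n$-bounded** if $\sup_k\|T^{n_k}\|<\infty$. The sequence $\mathbf n=(n_k)$ is a *Jamison sequence* if $\Lambda(T)$ is countable for every $\mathbf n$-bounded $T$ on a separable Banach space.

The unimodular eigenvectors of $T$ are *perfectly spanning* if there is a continuous probability measure $\nu$ on $\mathbb T$ such that the spaces $\ker(T-\lambda)$, $\lambda\in B$, span a dense subspace whenever $\nu(B)=1$.

### Previous results

Ransford and Roginskaya [RR] found the first non-Jamison sequences. Badea and Grivaux [BG2] proved that $\mathbf n$ is Jamison exactly when $\mathbb T$ is uniformly discrete for the metric
$$d(\lambda,\mu)=\sup_k|\lambda^{n_k}-\mu^{n_k}|.$$
In [BG1] they constructed Hilbert space examples when $\sum a_k^{-2}<\infty$. The main theorem of Eisner and Grivaux removes this restriction.

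**Theorem** [EG, Theorems 1.5 and 2.1]. *If $\mathbf n$ is not Jamison and $\delta>0$, there is an operator $T$ on $\ell_2$ with perfectly spanning unimodular eigenvectors and $\sup_k\|T^{n_k}\|\le1+\delta$. In particular, $\Lambda(T)$ is uncountable.*

Devinck [D] obtained $\mathbf n$-bounded operators with uncountable $\Lambda(T)$ on every separable space with an unconditional Schauder decomposition. Badea, Devinck and Grivaux [BDG] showed that on $\ell_2$ one can require $\sup_k\|T^{n_k}-I\|<\delta$. See [BG3] for a survey. These theorems produce some uncountable set, but do not say which sets occur or how large they can be.

Concerning dimension, it is shown in [BG2] that if $a_k\to\infty$, then $\dim\Lambda(T)=1$ for some $\mathbf n$-bounded operator on some separable Banach space. That paper also gives Hilbert space examples of large dimension under stronger growth assumptions.

On separable Hilbert space, Nikolski's theorem (see [ER]) gives $\sum_n n^{\alpha-1}\|T^n\|^{-2}<\infty$ whenever $\Lambda(T)$ contains a closed set of dimension greater than $\alpha>0$. El-Fallah and Ransford [ER] proved a partial converse. For a lacunary sequence, bounded terms $\|T^{n_k}\|$ never obstruct the convergence of this series.

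### New results

The first theorem describes the possible sets exactly, for any sequence and any prescribed growth rate.

**Theorem A.** *Let $w_k\ge1$ and $\phi(\lambda)=(\lambda^{n_k}/w_k)_{k\ge0}$. For a nonempty set $E\subset\mathbb T$, the following are equivalent.*

*(a) $E=\Lambda(T)$ for an operator $T$ on a separable Hilbert space with $\|T^{n_k}\|=O(w_k)$.*

*(b) $E$ is an $F_\sigma$ set, and $\phi(E)$ lies in the range of some operator $A:\ell_2\to\ell_\infty$.*

*(c) For every $\delta>0$ there are an operator $T$ on $\ell_2$ and a diagonal unitary $D$ commuting with $T$ such that $\sigma_p(T)=E$, the eigenvectors of $T$ span a dense subspace, and $\|T^{n_k}-D^{n_k}\|\le\delta w_k$ for all $k$.*

The case $w_k=1$ quickly implies the Eisner–Grivaux theorem (Section 3). The case $n_k=k+1$ describes the unimodular point spectra compatible with a given bound on all powers.

For $2\le q<\infty$ define
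$$\Delta_q=\liminf_{K\to\infty}\ \frac1{\log n_K}\sum_{k=1}^K\log^+\frac{n_k/n_{k-1}}{(\log n_k)^{1/q}} .$$

**Theorem B.**

*(i) Let $\mathbf n$ be arbitrary. If $X$ is separable and $X^*$ has type $q/(q-1)$, then every $\mathbf n$-bounded $T$ on $X$ satisfies $\dim\Lambda(T)\le\Delta_q$. In particular, $\dim\Lambda(T)\le\Delta_2$ on $\ell_2$.*

*(ii) Suppose that $\sum_{k:\,a_k\notin\mathbb N}a_k^{-2}<\infty$, or that $(a_k)$ is nondecreasing. For every $\delta>0$ there is $T$ on $\ell_2$ with*
$$\sup_k\|T^{n_k}\|\le1+\delta\quad\text{and}\quad\dim\Lambda(T)=\Delta_2 .$$
*If $\mathbf n$ is not Jamison, $T$ can be taken to have perfectly spanning unimodular eigenvectors.*

*(iii) Suppose that $n_{k-1}$ divides $n_k$ for all $k$, and let $1<p<\infty$. The maximum of $\dim\Lambda(T)$ over $\mathbf n$-bounded operators on $\ell_p$, or on $L_p[0,1]$, equals $\Delta_{\max(2,p)}$.*

If $a_k=k^{\alpha+o(1)}$ with $\alpha>0$, then $L_k\sim\alpha k\log k$ and $\Delta_q=\max(0,1-\frac1{q\alpha})$. For operators with $\sup_k\|T^{k!}\|<\infty$ we obtain the following values. The endpoint cases are proved in Sections 5 and 6.

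| Space | $\ell_1$ | $\ell_p$, $1<p\le2$ | $\ell_p$, $2\le p<\infty$ | $c_0$ |
|---|---|---|---|---|
| Maximum of $\dim\Lambda(T)$ | $1$ | $1/2$ | $1-1/p$ | $1$ |

The gap between Banach and Hilbert spaces can be arbitrarily wide.

**Theorem C.** *Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing with $h(0+)=0$. There is a sequence $\mathbf n$ such that some $\mathbf n$-bounded operator on $\ell_1$ has unimodular point spectrum of dimension $1$, while $\Lambda(T)$ has Hausdorff $h$-measure zero for every $\mathbf n$-bounded $T$ on $\ell_2$.*

Some hypothesis is needed in B(ii). For example, the sequence consisting of $1$ and the numbers $2^{2^j}$, $2^{2^j}+j$ $(j\ge1)$ has $\Delta_2=1$. It is Jamison, because $\sup_j|\lambda^j-1|\le2d(\lambda,1)$. We do not claim a dimension formula for arbitrary sequences.

## 2. Proof of Theorem A

Call $E\subset\mathbb T$ **admissible** if $\phi(E)$ lies in the range of an operator from a separable Hilbert space to $\ell_\infty$. Countable unions of admissible sets are admissible: normalize the operators $A_j$ to be contractions, and use $(x_j)\mapsto\sum_j2^{-j}A_jx_j$.

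The first lemma is the standard Fock space construction underlying the Drury–Arveson space [A].

**Lemma 1.** *Let $(u_\lambda)_{\lambda\in F}$ lie in the open unit ball of a separable Hilbert space $\mathcal H$. There is a separable Hilbert space, densely spanned by nonzero vectors $(v_\lambda)_{\lambda\in F}$, on which every $f\in\mathcal H^*$ defines an operator $R_f$ with*
$$R_fv_\lambda=f(u_\lambda)v_\lambda,\qquad\|R_f\|\le\|f\|.$$

*Proof.* In $\bigoplus_{m\ge0}\mathcal H^{\otimes m}$ put $v_\lambda=\sum_{m\ge 0}u_\lambda^{\otimes m}$. Let $R_f$ be zero on $\mathcal H^{\otimes0}=\mathbb C$, and let it be $f\otimes I:\mathcal H^{\otimes m}\to\mathcal H^{\otimes(m-1)}$ for $m\ge1$. Both properties hold. Restrict to the closed span of the $v_\lambda$. ∎

**Lemma 2.** *Let $F\subset\mathbb T$ be compact and nonempty, let $\mu\in\mathbb T$, and let $A:\ell_2\to\ell_\infty$ be a contraction. Suppose that for each $\lambda\in F$,*
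$$\phi(\lambda)-\phi(\mu)=Az_\lambda\quad\text{with}\quad\|z_\lambda\|\le\delta/2 .$$
*Then there is an operator $T$ on a separable Hilbert space, with densely spanning eigenvectors, such that $\sigma(T)=\sigma_p(T)=F$ and $\|T^{n_k}-\mu^{n_k}I\|\le\delta w_k$ for all $k$.*

*Proof.* Let $(\zeta_j)_{j\ge1}$ be dense in $\mathbb C\setminus F$, and let $r_j=\operatorname{dist}(\zeta_j,F)$. In $\ell_2\oplus\ell_2(\mathbb N^2)$ put
$$u_\lambda=\frac{z_\lambda}{\delta}\ \oplus\ \left(\frac1{2^{j+1}m}\Big(\frac{r_j}{\lambda-\zeta_j}\Big)^m\right)_{j,m\ge1}.$$
Then $\|u_\lambda\|^2\le\frac14+\frac{\pi^2}{72}<1$, so Lemma 1 applies.

Let $R_k$ be the contraction associated with the functional $z\oplus z'\mapsto(Az)_k$. It satisfies
$$\delta w_kR_kv_\lambda=(\lambda^{n_k}-\mu^{n_k})v_\lambda .$$
Put $T=\mu I+\delta w_0R_0$. Since $n_0=1$, we have $Tv_\lambda=\lambda v_\lambda$. Hence
$$T^{n_k}=\mu^{n_k}I+\delta w_kR_k,$$
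because both sides agree on every $v_\lambda$. This gives the norm estimate and $F\subset\sigma_p(T)$.

In the same way, the coordinate functional $(j,1)$ shows that $T-\zeta_j$ is invertible, and the coordinate $(j,m)$ gives
$$\|(T-\zeta_j)^{-m}\|\le2^{j+1}m\,r_j^{-m}.$$
So $(T-\zeta_j)^{-1}$ has spectral radius at most $1/r_j$. Thus $\sigma(T)$ misses the open disc with centre $\zeta_j$ and radius $r_j$. These discs cover $\mathbb C\setminus F$. ∎

**(b)⇒(c).** Assume $\|A\|\le1$, and choose $x_\lambda$ with $Ax_\lambda=\phi(\lambda)$ for $\lambda\in E$. Choose countably many $\mu_j\in E$ such that the $x_{\mu_j}$ are dense in $\{x_\lambda:\lambda\in E\}$. The sets
$$C_j=\{\lambda\in\mathbb T:\ \phi(\lambda)-\phi(\mu_j)=Az\text{ for some }\|z\|\le\delta/2\}$$
cover $E$. They are closed, since closed balls of $\ell_2$ are weakly compact and $\phi$ is coordinatewise continuous.

As $E$ is $F_\sigma$, it is therefore a countable union of compact sets satisfying the hypothesis of Lemma 2. Let $T$ be the direct sum of the resulting operators, each repeated infinitely often. Let $D$ be the direct sum of the corresponding scalars $\mu_jI$. The point spectrum of a direct sum is the union of the point spectra, so (c) holds.

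**(c)⇒(a)** is immediate.

**(a)⇒(b).** Let $(f_j)$ be dense in the unit sphere. Then $E$ is the union of the sets
$$F_j=\{\lambda\in\mathbb T:\ Tx=\lambda x\text{ for some }x\text{ with }\|x\|\le2,\ \langle x,f_j\rangle=1\}.\tag{1}$$
Each $F_j$ is closed by weak compactness, which gives the classical fact that $E$ is $F_\sigma$. The operator $x\mapsto(\langle T^{n_k}x,f_j\rangle/w_k)_k$ shows that $F_j$ is admissible. Hence so is $E$. ∎

From now on $w_k=1$.

## 3. Comparison with Banach spaces

The equivalence of the first two conditions below is essentially in [RR, BG2]. The passage to $\ell_1$ is modelled on the identification of Lipschitz-free spaces over ultrametric spaces with $\ell_1$ [CD].

**Proposition 3.** *For nonempty $E\subset\mathbb T$, the following are equivalent.*

1. *$E\subset\Lambda(T)$ for an $\mathbf n$-bounded $T$ on some separable Banach space.*
2. *$(E,d)$ is separable.*
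3. *$E\subset\Lambda(T)$ for an $\mathbf n$-bounded $T$ on $\ell_1$.*

*Proof.* If $\sup_k\|T^{n_k}\|=M$, then unit eigenvectors satisfy $d(\lambda,\mu)\le(M+1)\|x_\lambda-x_\mu\|$. So 1 implies 2. Clearly 3 implies 1.

Assume 2. Take successively finer countable partitions $\mathcal P_j$ of $E$ into nonempty sets of $d$-diameter at most $2^{1-j}$, with $\mathcal P_0=\{E\}$. The pairs $t=(j,P)$ with $P\in\mathcal P_j$ form a countable tree. Write $|t|=j$, let $t^-$ be the parent of $t$, and choose $\lambda_t\in P$.

In $\ell_1$ of this tree, with unit vectors $\mathbf 1_t$, put $v_t=\sum_{s\le t}2^{-|s|}\mathbf 1_s$. These vectors have norm at most $2$ and form an algebraic basis of the finitely supported vectors. Define $Tv_t=\lambda_tv_t$. For $t$ other than the root,
$$T^n\mathbf 1_t=\lambda_t^n\mathbf 1_t+2^{|t|}(\lambda_t^n-\lambda_{t^-}^n)v_{t^-}.$$
Hence $T$ extends to $\ell_1$, and $\|T^{n_k}\|\le9$ for all $k$. Along the branch determined by $\lambda\in E$, we have $\lambda_t\to\lambda$, and $v_t$ converges to a nonzero vector. So $\lambda\in\Lambda(T)$. ∎

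**Lemma 4.** *Let $E$ be an admissible $F_\sigma$ set, $\nu$ a continuous probability measure on $E$, and $\delta>0$. There is $T$ on $\ell_2$ with $\sup_k\|T^{n_k}\|\le1+\delta$, with $\nu(\Lambda(T))=1$, and with perfectly spanning unimodular eigenvectors.*

*Proof.* Take $T$ from Theorem A(c). For a Borel set $B\subset E$ with $\nu(B)=1$, let $H_B$ be the closed span of the spaces $\ker(T-\lambda)$, $\lambda\in B$. Put $H'=\bigcap_BH_B$.

By the Lindelöf property, $H'=\bigcap_{j\ge1}H_{B_j}$ for some sequence $(B_j)$. Let $B_0=\bigcap_jB_j$. Then $H_{B\cap B_0}=H'$ for every $B$ of full measure. So the restriction of $T$ to $H'$ works. The space $H'$ is infinite-dimensional because $B_0$ is uncountable. ∎

**Lemma 5.** *If $E\subset \mathbb T$ is uncountable and $d$-separable, then its closure contains an admissible Cantor set.*

*Proof.* After removing countably many points, $E$ has no $d$-isolated point. Inductively choose points $\lambda_t\in E$, indexed by finite binary words, and numbers $\rho_j>0$ with $\rho_0=1$, such that:

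- the points with $|t|=j$ are distinct;
- $4\rho_{j+1}$ is at most $\rho_j$ and at most each Euclidean distance between these points;
- $d(\lambda_t,\lambda_{t^-})\le\rho_{|t|}$.

Then $s\mapsto\lambda_s=\lim_j\lambda_{s|j}$ is continuous and injective on $\{0,1\}^{\mathbb N}$. On $\ell_2$ of the binary tree define
$$A\mathbf 1_\emptyset=\phi(\lambda_\emptyset),\qquad A\mathbf 1_t=2^{|t|}\big(\phi(\lambda_t)-\phi(\lambda_{t^-})\big).$$
Since $\sum_t\|A\mathbf 1_t\|_\infty^2\le\sum_j2^j4^{-j}<\infty$, the operator $A$ is bounded. By telescoping, $A\big(\sum_j2^{-j}\mathbf 1_{s|j}\big)=\phi(\lambda_s)$. ∎

Proposition 3 and Lemmas 5 and 4 together give the Eisner–Grivaux theorem.

## 4. The upper bound: proof of Theorem B(i)

Put $q'=q/(q-1)$. The type assumption means that for some constant $c_X$ and independent random signs,
$$\mathbb E\Big\|\sum\pm y_k\Big\|\le c_X\Big(\sum\|y_k\|^{q'}\Big)^{1/q'}\qquad(y_k\in X^*).$$
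We use Urysohn's inequality [Pi, Chapter 1] in its Gaussian form. If $C\subset\mathbb R^m$ is compact and convex and $g$ is a standard Gaussian vector, then
$$\operatorname{vol}(C)^{1/m}\le\frac{c}{m}\,\mathbb E\sup_{x\in C}\langle g,x\rangle,\tag{2}$$
where $c$ is an absolute constant.

Fix $\tau>0$. Choose $0<\eta\le1/10$ with $c\,c_X\eta\le\tau^{1+1/q}$, and let $M=\sup_k\|T^{n_k}\|$.

**Step 1: localization.** For $\mu\in\Lambda(T)$ choose a unit eigenvector $x_\mu$ and a norm-one functional $f_\mu$ with $f_\mu(x_\mu)=1$. Let $F_\mu$ consist of those $\lambda\in\Lambda(T)$ having an eigenvector $x$ with
$$f_\mu(x)=1,\qquad\|x-x_\mu\|\le\eta/M.$$
If $\|x_\lambda-x_\mu\|\le\rho\le1/2$, then $x_\lambda/f_\mu(x_\lambda)$ is within $4\rho$ of $x_\mu$. By separability, countably many $F_\mu$ cover $\Lambda(T)$. So it suffices to show $\dim F_\mu\le\Delta_q+3\tau$.

Fix $\mu$ and put
$$\Theta=\{\theta\in(-\tfrac12,\tfrac12]:\mu e(\theta)\in F_\mu\},\qquad y_k=M^{-1}\mu^{-n_k}f_\mu\circ T^{n_k}.$$
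For $\theta\in\Theta$, take $x$ as above and put $z_\theta=M(x-x_\mu)$. Then
$$e(n_k\theta)-1=y_k(z_\theta),\qquad\|y_k\|\le1,\quad\|z_\theta\|\le\eta .$$
Let $t_k(\theta)\in(-\frac12,\frac12]$ be $n_k\theta$ modulo $1$. Then $|t_k(\theta)|\le\eta/4\le1/40$. Put
$$s_k(\theta)=\sin2\pi t_k(\theta)=\operatorname{Im}y_k(z_\theta).$$
For $\theta,\theta'\in\Theta$ we have $|s_k(\theta)-s_k(\theta')|\ge4|t_k(\theta)-t_k(\theta')|$.

**Step 2: separated points give disjoint boxes.** Fix $K$. Put $L=L_K$ and $J=\{1\le k\le K:a_k\ge2\}$, so that $|J|\le L$.

Let $\theta,\theta'\in\Theta$ satisfy $|\theta-\theta'|\ge1/(2n_K)$. Since $|\theta-\theta'|\le1/20$, there is $1\le k\le K$ with
$$\frac1{2n_k}\le|\theta-\theta'|<\frac1{2n_{k-1}}.$$
The numbers $n_{k-1}(\theta-\theta')$ and $t_{k-1}(\theta)-t_{k-1}(\theta')$ are congruent modulo $1$ and lie in $(-\frac12,\frac12)$, so they are equal. Hence
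$$\frac1{2a_k}\le|t_{k-1}(\theta)-t_{k-1}(\theta')|\le\frac1{20}.$$
It follows that $k\in J$ and $|s_{k-1}(\theta)-s_{k-1}(\theta')|\ge2/a_k$.

Let $C\subset\mathbb R^J$ be the closure of the convex set $\{(\operatorname{Im}y_{k-1}(z))_{k\in J}:\|z\|\le\eta\}$, and let $Q=\prod_{k\in J}[0,1/a_k]$. Suppose $\Theta$ contains $N$ points at mutual distances at least $1/(2n_K)$. By what we just showed, $C+Q$ contains $N$ disjoint translates of $Q$.

By Fubini's theorem, adding a coordinate segment of length $b$ to a compact convex set increases its volume by $b$ times the volume of its projection along that coordinate. Iterating this gives
$$N\le\frac{\operatorname{vol}(C+Q)}{\operatorname{vol}Q}=\sum_{S\subset J}\operatorname{vol}(P_SC)\prod_{k\in S}a_k.\tag{3}$$
Here $P_S$ is the projection onto $\mathbb R^S$, the volume of $P_SC$ is taken in $\mathbb R^S$, and the term $S=\emptyset$ equals $1$.

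**Step 3: estimating the sum.** Let $|S|=m\ge1$. Conditioning on the moduli of the Gaussian variables and using type,
$$\mathbb E\sup_{x\in P_SC}\langle g,x\rangle=\eta\,\mathbb E\Big\|\sum_{k\in S}g_ky_{k-1}\Big\|\le c_X\eta\,m^{1/q'}.$$
So (2) gives $\operatorname{vol}(P_SC)\le\tau^m(\tau/m)^{m/q}$.

Put $W_K=\prod_{k=1}^K\max(1,a_kL_k^{-1/q})$. Since $L_k\le L$, we have $\prod_{k\in S}a_k\le W_KL^{m/q}$. Also $(\tau L/m)^m\le e^{\tau L}$. Thus the term indexed by $S$ in (3) is at most $W_Ke^{\tau L}\tau^{|S|}$, and
$$N\le W_Ke^{\tau L}(1+\tau)^{|J|}\le W_Ke^{2\tau L}\le W_K\,n_K^{3\tau}.$$

Taking a maximal separated set, we cover $\Theta$ by at most $W_Kn_K^{3\tau}$ intervals of length $1/n_K$. By definition $\Delta_q=\liminf_K\log W_K/\log n_K$. Hence $\dim\Theta\le\Delta_q+3\tau$. Since $\tau$ is arbitrary, the proof is complete. ∎

## 5. Sharpness on Hilbert space

We use a Cantor set construction in the style of Erdős and Taylor [ET].

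**Lemma 6.** *Let $\varepsilon_k\ge1/k$. Put $\gamma_k=\varepsilon_k$ if $a_k\in\mathbb N$, and $\gamma_k=\varepsilon_k+1/a_k$ otherwise. Suppose $\gamma_k\le1/4$ for all $k>k_0$. There is a compact set $\Theta\subset[0,\frac12]$ such that*
$$\dim\Theta\ge s_0:=\liminf_K\frac1{L_K}\sum_{k=1}^K\log^+(\varepsilon_ka_k)$$
*and*
$$\operatorname{dist}(n_k\theta,\mathbb Z)\le\sum_{j\ge0}2^{-j}\gamma_{k+1+j}\qquad(\theta\in\Theta,\ k\ge k_0).\tag{4}$$
*If all $a_k$ are integers, then each $\theta\in\Theta$ equals $\sum_{k>k_0}b_k/n_k$ for some integers $0\le b_k<\varepsilon_ka_k$.*

*Proof.* For $k>k_0$ we have $a_k\ge2$. Put $m_k=\lceil\varepsilon_ka_k\rceil$. Given digits $b_k\in\{0,\dots,m_k-1\}$ for $k>k_0$, define
$$p_{k_0}=0,\qquad p_k=\lceil a_kp_{k-1}\rceil+b_k .$$
Then $\beta_k:=p_k/a_k-p_{k-1}$ lies in $[0,\gamma_k]$, and $p_k/n_k-p_{k-1}/n_{k-1}=\beta_k/n_{k-1}$. So $\theta=\lim p_k/n_k$ exists, depends continuously on the digits, and satisfies
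$$0\le n_k\theta-p_k\le\sum_{j\ge0}2^{-j}\gamma_{k+1+j}\le\tfrac12 .$$
Let $\Theta$ be the set of these limits. Only the dimension bound remains to be proved.

Choose the digits independently and uniformly, and let $\nu$ be the law of $\theta$. We have $p_k=\lfloor n_k\theta\rfloor$ and $p_{k-1}=\lfloor p_k/a_k\rfloor$. So $p_K$ determines the digits up to index $K$, and each of its values has probability $1/M_K$, where $M_K=\prod_{k_0<k\le K}m_k$.

Fix $0<s<s_0$, and note that $s_0\le1$. For large $K$ we have $M_K\ge n_K^s$. Let $I$ be a short interval, and choose $K$ with $1/n_K\le|I|<1/n_{K-1}$. On $I$, the function $p_{K-1}$ takes at most $3$ values and $p_K$ takes at most $3n_K|I|$ values. Therefore
$$\nu(I)\le\frac3{M_{K-1}}\min\Big(1,\frac{n_K|I|}{m_K}\Big)\le\frac3{M_{K-1}}\Big(\frac{n_{K-1}|I|}{\varepsilon_K}\Big)^s\le3K|I|^s .$$
Since $K\le k_0+1+\log(1/|I|)$, the mass distribution principle gives $\dim\Theta\ge s$. ∎

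We apply the lemma in two ways.

**First choice.** Suppose $\sum_{a_k\notin\mathbb N}a_k^{-q}<\infty$. For $1<r<q$, let $\Theta_r$ be the set obtained from $\varepsilon_k=2k^{-1/r}$. Here $(\gamma_k)\in\ell_q$. For large $k$ we have $L_k\ge k/2$, and so $\varepsilon_k\ge L_k^{-1/r}$. Moreover,
$$\log^+(a_kL_k^{-1/r})\ge\log^+(a_kL_k^{-1/q})-(q/r-1)\log a_k .$$
Indeed, this is trivial if $a_k\le L_k^{1/q}$, and otherwise it follows from $\log L_k<q\log a_k$. Summing over $k$ gives
$$\dim\Theta_r\ge\Delta_q-(q/r-1).\tag{5}$$

**Second choice.** Suppose $a_k\to\infty$, and take $\varepsilon_k=\max(1/k,1/\log a_k)$. Then $\gamma_k\to0$ and $s_0=1$. By (4), the set $\{\lambda:\lambda^{n_k}\to1\}$ has dimension $1$. It is $d$-separable, since $\phi$ embeds it isometrically in the space of convergent sequences. Proposition 3 now places the dimension-one theorem of [BG2] on a fixed space.

**Corollary 7.** *If $a_k\to\infty$, some $\mathbf n$-bounded $T$ on $\ell_1$ has $\dim\Lambda(T)=1$.*

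### Proof of Theorem B(ii)

If $\Delta_2=0$, take $T=I$, or the operator from Section 3 when $\mathbf n$ is not Jamison. Part (i) shows that the dimension is $0$. So assume $\Delta_2>0$.

We first show that the second hypothesis then implies the first. Suppose that $(a_k)$ is nondecreasing and $\sum a_k^{-2}=\infty$. Since $a_1\ge2$, we have $L_k\ge k$. Given $0<\varepsilon<1/3$, there are infinitely many $K$ with $a_K\le K^{1/2+\varepsilon}$. For such $K$, the indices $k\le K^{1-\varepsilon}$ contribute at most $K^{1-\varepsilon}\log K=o(L_K)$ to the sum defining $\Delta_2$. For the other $k\le K$,
$$\tfrac12\log L_k\ge\tfrac{1-\varepsilon}2\log K\ge(1-3\varepsilon)\log a_k ,$$
so these contribute at most $3\varepsilon L_K$. Hence $\Delta_2\le3\varepsilon$ for every such $\varepsilon$, a contradiction.

We may therefore assume $\sum_{a_k\notin\mathbb N}a_k^{-2}<\infty$. Consider
$$G=\Big\{\lambda\in\mathbb T:\sum_k|\lambda^{n_k}-1|^2<\infty\Big\}.$$
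This set is $F_\sigma$. It is admissible, by the operator $(z,x)\mapsto(z+x_k)_k$ on $\mathbb C\oplus\ell_2$.

Use the first choice above with $q=2$. By (4) and Minkowski's inequality, $e(\Theta_r)\subset G$ for $1<r<2$. So (5) gives $\dim G\ge\Delta_2$.

Take $0<s_j\uparrow\Delta_2$ with $s_j<\Delta_2$. Frostman's lemma gives probability measures $\nu_j$ on $G$ with $\nu_j(I)=O(|I|^{s_j})$ for arcs $I$. The measure $\nu=\sum_{j\ge1}2^{-j}\nu_j$ is continuous, and every set of full $\nu$-measure has dimension at least $\Delta_2$. Lemma 4 gives the required operator with $\dim\Lambda(T)\ge\Delta_2$. Part (i) gives equality. ∎

## 6. Sharpness on $\ell_p$: proof of Theorem B(iii)

Put $q=\max(2,p)$. The duals of $\ell_p$ and $L_p$ have type $q/(q-1)$, so the upper bound follows from (i). Since $L_p$ contains a complemented copy of $\ell_p$, it suffices to construct an extremal operator on a space isomorphic to $\ell_p$. We use commuting finite-dimensional analogues of the "diagonal plus shift" operators of [EG].

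**The space.** Let $\Omega$ be the set of finitely supported integer sequences $j=(j_k)_{k\ge1}$ with $0\le j_k<a_k$. If $p\ge2$, let $X=\ell_p(\Omega)$.

If $1<p<2$, put $K_l=2^{l^2}$. Let $\Omega_0$ consist of the $j$ supported in $\{1\}$. For $l\ge1$, let $\Omega_l$ consist of the $j$ whose last nonzero entry has index in $(K_{l-1},K_l]$. Let $X$ be the space of functions on $\Omega$ with finite norm
$$\|x\|=\Big(\sum_{l\ge0}\big(2^l\|x|_{\Omega_l}\|_2\big)^p\Big)^{1/p}.$$
This is an infinite $\ell_p$-sum of nonzero finite-dimensional Hilbert spaces. By Pełczyński's theorem [Pe], such a sum is isomorphic to $\ell_p$.

**The operator.** Let $j^{+k}$ be $j$ with its $k$-th entry increased by one. Define
$$(S_kx)(j)=\begin{cases}x(j^{+k})&\text{if }j_k<a_k-1,\\0&\text{otherwise,}\end{cases}\qquad (B_kx)(j)=\frac{j_k}{a_k}x(j)+(S_kx)(j).$$
Each $S_k$ is a contraction on $\ell_p(\Omega)$ and on $\ell_2(\Omega)$.

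For $p<2$, let $l$ be least with $k\le K_l$. Then $S_k$ annihilates $\ell_2(\Omega_m)$ for $m<l$, preserves it for $m>l$, and maps $\ell_2(\Omega_l)$ into $\bigoplus_{m\le l}\ell_2(\Omega_m)$. Thus
$$\|S_kx\|\le\|x\|+\sum_{m\le l}2^m\|x|_{\Omega_l}\|_2\le3\|x\|.$$
In all cases $\|B_k\|\le4$ on $X$.

The operator $B_k$ acts only on the variable $j_k$, through a triangular matrix with diagonal $0,\frac1{a_k},\dots,\frac{a_k-1}{a_k}$. Hence the $B_k$ commute, and $\prod_{m=0}^{a_k-1}(a_kB_k-m)=0$. This polynomial has simple integer roots, so $\exp(2\pi i\,a_kB_k)=I$. Define
$$T=\exp\Big(2\pi i\sum_{k\ge1}\frac{B_k}{n_{k-1}}\Big).$$
For $k\le K$, the integer $n_K/n_{k-1}$ is a multiple of $a_k$. Therefore
$$T^{n_K}=\exp\Big(2\pi i\sum_{k>K}\frac{n_K}{n_{k-1}}B_k\Big),\qquad\|T^{n_K}\|\le e^{16\pi}.$$

**The eigenvectors.** Let $1<r<q$ and $\theta=\sum_kb_k/n_k\in\Theta_r$, where $b_k=0$ for $k\le k_0$. Then $\beta_k=b_k/a_k\le\min(\frac14,2k^{-1/r})$. Put
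$$v(j)=\prod_k\ \prod_{m=0}^{j_k-1}\frac{b_k-m}{a_k}.$$
We have $v(0)=1$, and $v(j)=0$ if some $j_k>b_k$. In general $0\le v(j)\le\prod_k\beta_k^{j_k}$. Hence
$$\sum_jv(j)^q\le P:=\prod_k(1-\beta_k^q)^{-1}<\infty .$$
So $v\in X$ when $p\ge2$. When $p<2$, we have for $l\ge1$
$$\|v|_{\Omega_l}\|_2^2\le P\sum_{k>K_{l-1}}\beta_k^2=O\big(K_{l-1}^{1-2/r}\big).$$
This decays faster than any exponential in $l$, so again $v\in X$.

The definition of $v$ gives $(S_kv)(j)=\frac{b_k-j_k}{a_k}v(j)$; when $j_k=a_k-1$, both sides vanish. Thus $B_kv=\beta_kv$ for all $k$, and $Tv=e(\theta)v$.

So $\Lambda(T)\supset e(\Theta_r)$ for every $1<r<q$. By (5), $\dim\Lambda(T)\ge\Delta_q$. ∎

The same formulas define an $\mathbf n$-bounded operator on $c_0(\Omega)$, a space that contains every $\ell_q(\Omega)$. This operator has $\dim\Lambda(T)\ge\sup_q\Delta_q$, which equals $1$ for the factorials. Together with Corollary 7, this completes the table.

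## 7. Proof of Theorem C

Choose nondecreasing integers $c_k\ge2$ tending to infinity so slowly that $4^{c_k}h(4\pi/k)\to0$. Define
$$n_0=1,\qquad n_k=c_kn_{k-1}+k .$$
Then $a_k\to\infty$, so Corollary 7 gives the operator on $\ell_1$.

Now let $E$ be the unimodular point spectrum of an $\mathbf n$-bounded operator on $\ell_2$. By the proof of Theorem A with $\delta=1/2$, the set $E$ is a countable union of sets $\Lambda(T)$, where $T$ acts on a separable Hilbert space and $\sup_k\|T^{n_k}-\mu^{n_k}I\|\le1/2$ for some $\mu\in\mathbb T$. Such a $T$ is invertible, with $\|T^{\pm n_k}\|\le2$. Hence
$$\|T^k\|=\|T^{n_k}(T^{-n_{k-1}})^{c_k}\|\le2^{c_k+1}\qquad(k\ge1).$$

It suffices to prove that each set $F$ of the form (1) for this $T$ has $h$-measure zero. There are a unit vector $f$ and vectors $x_\lambda$ of norm at most $2$ such that
$$\lambda^m=\langle x_\lambda,T^{*m}f\rangle\qquad(\lambda\in F,\ m\ge1).$$

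Let $e(\theta_1),\dots,e(\theta_N)\in F$, where the $\theta_l$ are $1/M$-separated modulo $1$. Consider the matrix $V=(e(m\theta_l))_{1\le l\le N,\,1\le m\le M}$. The large sieve inequality [MV] states that for $\rho$-separated points,
$$\sum_l\Big|\sum_{m=1}^Mz_me(m\theta_l)\Big|^2\le(M+\rho^{-1})\sum_{m=1}^M|z_m|^2 .$$
So $\|V\|\le\sqrt{2M}$.

On the other hand, the formula for $\lambda^m$ writes $V$ as a product of two operators with Hilbert–Schmidt norms at most $2\sqrt N$ and $2^{c_M+1}\sqrt M$. This bounds the trace norm $\|V\|_1$, and we get
$$NM=\|V\|_{\mathrm{HS}}^2\le\|V\|\,\|V\|_1\le\sqrt{2M}\cdot2^{c_M+2}\sqrt{NM}.$$
Thus $N\le32\cdot4^{c_M}$. So for every $M$, the set $F$ is covered by at most $32\cdot4^{c_M}$ arcs of length $4\pi/M$. By the choice of $(c_k)$, its Hausdorff $h$-measure is zero. ∎
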